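\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\DB}{\mathcal{DB}}
\newcommand{\Hull}{\mathsf M_{\Sigma^n}}
\newcommand{\Db}{\mathsf D^{\mathsf b}}
\newcommand{\Dn}{\mathsf D_n}
\newcommand{\Kn}{\mathsf K_n}
\newcommand{\Cn}{\mathsf C_n}
\newcommand{\HOM}{\mathcal H\mathit{om}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\modules}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\Kernel}{\mathsf{Ker}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Periodic complexes as cones of compressions}
\author{Claude}
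\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Stai and Zhao, the $n$-periodic derived category of a finite dimensional algebra of finite global dimension is the triangulated hull of the orbit category of its bounded derived category under the $n$th power of the shift. We give a short proof, uniform in $n$, based on the fact that every periodic complex is quasi-isomorphic to the cone of a single map between compressed perfect complexes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $n$ is a positive integer and $\Lambda$ is a finite dimensional algebra of finite global dimension over an arbitrary field. We write $\modules\Lambda$ for the category of finitely generated right $\Lambda$-modules and $\proj\Lambda$ for the projectives in it. Complexes have their terms in $\modules\Lambda$, and a complex is \textit{perfect} if it is bounded with projective terms.

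The \textit{orbit category} $\Db(\modules\Lambda)/\Sigma^n$ is obtained from the bounded derived category by keeping the objects and taking
\[
\bigoplus_{j\in\Z}\Hom_{\Db(\modules\Lambda)}(X,\Sigma^{nj}Y)
\]
as the morphisms from $X$ to $Y$. A morphism with several non-zero components may lack a cone. Keller \cite{Keller05} supplies the missing cones by embedding the orbit category in a \textit{triangulated hull}, made of modules over a differential graded (DG) category. A more concrete place to look for them, going back to Peng and Xiao \cite{PX} in the hereditary case, is the derived category $\Dn(\modules\Lambda)$ of $n$-periodic complexes. The orbit category maps there by \textit{compression}, which adds up the terms of a complex whose degrees agree modulo $n$. Stai \cite{Stai} and, independently, Zhao \cite{Zhao} proved that the two procedures give the same result. Our purpose is to prove their theorem more simply.

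\begin{theorem*}[See \ref{thm:hull}]
There is a triangle equivalence from $\Dn(\modules\Lambda)$ to the triangulated hull of $\Db(\modules\Lambda)/\Sigma^n$ which turns the compression functor
\[
\Delta\colon\Db(\modules\Lambda)/\Sigma^n\to\Dn(\modules\Lambda)
\]
into the canonical embedding. This holds whether or not closure under direct summands is made part of the definition of the hull.
\end{theorem*}

The idea is as follows. If $Z$ is the subcomplex of cycles of a periodic complex $M$, then $Z$ and $M/Z$ have zero differential, so both are compressions. Thus $M$ is, in the derived category, the cone of a map between two compressions. The restricted Yoneda functor takes compressions to representable modules, and one application of the Five Lemma shows that it is an equivalence onto the hull.

Let us compare this with earlier arguments. Stai resolves periodic complexes by projective flags, using the Horseshoe Lemma twice. He then reduces the DG orbit category to a Laurent polynomial algebra over $\Lambda$ by means of pre-triangulated hulls and induction functors, and describes the DG modules over that algebra through Dade's theorem on strongly graded rings. Gorsky \cite{Gorsky} and Saito \cite{Saito} establish the equivalence $\Kn(\proj\Lambda)\cong\Dn(\modules\Lambda)$ and generation by stalk complexes, the latter by an induction on the number of non-zero terms (see also \cite{SaitoK}). Winspeare \cite{Winspeare} treats $n=1$, for graded algebras too, with twisted complexes over $A_\infty$-categories. Closest to our approach is that of Liu \cite{Liu}. Over any noetherian ring, he identifies the periodic derived category of all modules with the derived category of the DG orbit category, using the theory of compactly generated triangulated categories. The hull then consists of the compact objects, and these must still be matched with $\Dn(\modules\Lambda)$. For the contents of \cite{Zhao} we rely on the accounts in \cite{Liu,Saito}.

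The proof below needs no reduction to a DG algebra, no twisted complexes and no compact objects, and the only resolutions it takes as input are ordinary projective resolutions. Its individual ingredients are not new. The term compression is from Avramov, Buchweitz and Iyengar \cite{ABI}, and the two parts of Lemma \ref{lem:adj} have counterparts in \cite{Liu} and \cite{Saito,Stai}, respectively. The sequence of cycles is classical, and is one of those to which Stai applies the Horseshoe Lemma. Testing a restricted Yoneda functor on generators is the standard method of derived Morita theory \cite[Section 4]{Keller94}. What we add is the observation that this one sequence, read as a triangle, makes the remaining machinery unnecessary.

The equivalence $\Kn(\proj\Lambda)\cong\Dn(\modules\Lambda)$ is not used in the proof, but follows from it in a few lines. With that in hand we also give a brief proof of the second main result of \cite{Stai}.

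\begin{theorem*}[See \ref{thm:cycle}]
If the ordinary quiver of $\Lambda$ has an oriented cycle, then the embedding of $\Db(\modules\Lambda)/\Sigma^n$ into its triangulated hull is not dense.
\end{theorem*}

Section \ref{sec:prelim} lists the standard facts we use and defines the hull. Section \ref{sec:periodic} contains two lemmas on compression, and Section \ref{sec:main} completes the proof of the first theorem. The consequences are collected in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexes and DG modules}
For complexes $X$ and $Y$, let $\HOM(X,Y)$ be the complex with $\prod_i\Hom_\Lambda(X^i,Y^{i+p})$ in degree $p$ and differential $f\mapsto df-(-1)^pfd$. With these morphism complexes, the perfect complexes form a DG category $\per\Lambda$. For a DG category $\B$, we denote by $\DB$ the derived category of right DG $\B$-modules and by $X^\wedge=\B(-,X)$ the module represented by $X$; see \cite{Keller94}. We use four standard facts.

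\begin{enumerate}
\item[(F1)] Every bounded complex receives a quasi-isomorphism from a perfect complex. This is where finite global dimension enters.
\item[(F2)] If $X$ is perfect and $N$ is any acyclic complex, then $\HOM(X,N)$ is acyclic.
\item[(F3)] Let $\mathsf S$ be a triangulated subcategory of a triangulated category $\mathsf K$, and let $P\in\mathsf K$ satisfy $\mathsf K(P,\mathsf S)=0$. Then $\mathsf K(P,N)\to(\mathsf K/\mathsf S)(P,N)$ is bijective for every $N$.
\item[(F4)] For $X\in\B$ and a DG $\B$-module $V$, evaluation at $1_X$ is a bijection $\DB(X^\wedge,V)\to H^0V(X)$.
\end{enumerate}

Fact (F3) follows from the calculus of fractions, since each morphism $P'\to P$ with cone in $\mathsf S$ has a section. Fact (F4) is the Yoneda Lemma combined with (F3). The first three give the usual equivalence $H^0\per\Lambda\cong\Db(\modules\Lambda)$.

\subsection{The triangulated hull}\label{sub:hull}
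Given a DG automorphism $F$ of $\per\Lambda$, the DG category $\per\Lambda/F$ has the perfect complexes as objects and $\bigoplus_{j\in\Z}\HOM(X,F^jY)$ as morphism complexes. The composite of $f\colon X\to F^aY$ and $g\colon Y\to F^bW$ is $F^a(g)f$. From now on
\[
\B=\per\Lambda/\Sigma^n,\qquad\text{so that}\qquad H^0\B\cong\Db(\modules\Lambda)/\Sigma^n.
\]
Following \cite[Section 5]{Keller05} and \cite{Stai}, the \textit{triangulated hull} $\Hull$ is the smallest strictly full triangulated subcategory of $\DB$ containing the representable modules. The canonical embedding $H^0\B\to\Hull$ is $X\mapsto X^\wedge$. One often closes $\Hull$ under direct summands as well; we will see that this adds nothing.

It is convenient to dispose of the signs at once. The DG functor $\Sigma^n$ translates by $n$ degrees, multiplies differentials by $(-1)^n$, and multiplies maps of degree $p$ by $(-1)^{np}$. Let $T$ be the same translation without signs:
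\[
(TX)^i=X^{i+n},\qquad d_{TX}^i=d_X^{i+n},\qquad (Tf)^i=f^{i+n}.
\]
Multiplication by $(-1)^{ni}$ in degree $i$ is an isomorphism of DG functors $\Sigma^n\to T$. Its iterates $\Sigma^{nj}\to T^j$, given by $(-1)^{n(ij+j(j-1)/2)}$ in degree $i$, identify the orbit categories of $\Sigma^n$ and $T$. We therefore write
\[
\B(X,Y)=\bigoplus_{j\in\Z}\HOM(X,T^jY),
\]
and the parity of $n$ plays no further role.

\section{Periodic complexes}\label{sec:periodic}

\subsection{Triangulated structure}
A complex $M$ is \textit{periodic} if $TM=M$. For periodic $M$ and $N$, the maps $f$ with $Tf=f$ are called periodic too, and they form a subcomplex $\HOM_n(M,N)$ of $\HOM(M,N)$. This defines the DG category of periodic complexes. Applying $Z^0$ gives the abelian category $\Cn=\Cn(\modules\Lambda)$. Applying $H^0$ gives the homotopy category $\Kn=\Kn(\modules\Lambda)$, triangulated by the ordinary shift and mapping cones. The \textit{periodic derived category} $\Dn=\Dn(\modules\Lambda)$ is the Verdier quotient of $\Kn$ by the acyclic complexes.

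An exact sequence $0\to L\to M\to N\to0$ in $\Cn$ yields a triangle
\[
\Sigma^{-1}N\to L\to M\to N
\]
in $\Dn$, because the usual quasi-isomorphism from the cone of $L\to M$ to $N$ is periodic. A periodic complex $P$ is \textit{homotopically projective} if $\Kn(P,N)=0$ for all acyclic $N$. Such complexes are closed under shifts and cones in $\Kn$, and they satisfy $\Kn(P,-)=\Dn(P,-)$ by (F3).

\subsection{Compression of complexes}
The \textit{compression} of a bounded complex $X$ is the periodic complex
\[
\Delta X=\bigoplus_{j\in\Z}T^jX,\qquad (\Delta X)^i=\bigoplus_{l\equiv i\ (n)}X^l.
\]
Compression preserves quasi-isomorphisms, and $\Delta\Sigma=\Sigma\Delta$ and $\Delta T=\Delta$ by reindexing. Hence it induces a functor $\Delta\colon\Db(\modules\Lambda)/\Sigma^n\to\Dn$. On perfect complexes this functor has the following DG description.

\begin{lemma}\label{lem:adj}
Let $X$ be perfect.
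\begin{enumerate}
\item For each periodic $M$, restriction to the summand $X$ of $\Delta X$ is an isomorphism of complexes $\HOM_n(\Delta X,M)\to\HOM(X,M)$. In particular, $\Delta X$ is homotopically projective.
\item Compression is a fully faithful DG functor from $\B$ to periodic complexes.
\end{enumerate}
\end{lemma}

\begin{proof}
A homogeneous map $f\colon X\to M$ has exactly one periodic extension to $\Delta X$, namely the one given by $T^jf$ on $T^jX$. Together with (F2), this proves (1). For perfect $Y$ we get
\[
\HOM_n(\Delta X,\Delta Y)\cong\HOM\Bigl(X,\bigoplus_jT^jY\Bigr)=\B(X,Y),
\]
as only finitely many $j$ contribute in each degree. The composite of the extensions of $f\colon X\to T^aY$ and $g\colon Y\to T^bW$ restricts to $T^a(g)f$ on $X$, which is the composite in $\B$. This proves (2).
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:cone}
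Every periodic complex $M$ is isomorphic in $\Dn$ to the mapping cone of a periodic chain map $\Delta X\to\Delta Y$ with $X$ and $Y$ perfect.
\end{lemma}

\begin{proof}
Put $Z=\Kernel d_M$ and consider the triangle
\[
\Sigma^{-1}(M/Z)\to Z\to M\to M/Z.
\]
Its first two terms have zero differential. A periodic complex with zero differential is the compression of its own part in degrees $0,\dots,n-1$. By (F1), these two terms are therefore isomorphic in $\Dn$ to $\Delta X$ and $\Delta Y$ for some perfect $X$ and $Y$. The morphism between them is represented by a periodic chain map, since $\Delta X$ is homotopically projective.
\end{proof}

\section{Main result on the triangulated hull}\label{sec:main}

To a periodic complex $M$ we attach the right DG $\B$-module
\[
\Phi M=\HOM_n(\Delta-,M).
\]
This is a DG functor of $M$ which commutes with shifts and mapping cones. By Lemma \ref{lem:adj}(1) and (F2), it takes acyclic complexes to acyclic modules. So it induces a triangle functor
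\[
\Phi\colon\Dn\to\DB.
\]
Lemma \ref{lem:adj}(2) says that compression of morphisms is an isomorphism
\begin{equation}\label{eq:yoneda}
X^\wedge\xrightarrow{\ \sim\ }\Phi\Delta X,
\end{equation}
natural in $X\in\B$.

\begin{lemma}\label{lem:ff}
The functor $\Phi\colon\Dn\to\DB$ is fully faithful.
\end{lemma}

\begin{proof}
Fix a periodic complex $N$. For perfect $X$, consider the maps
\[
\Kn(\Delta X,N)\to\Dn(\Delta X,N)\xrightarrow{\Phi}\DB(\Phi\Delta X,\Phi N)\to H^0(\Phi N)(X),
\]
the last being evaluation at $1_{\Delta X}$. The target is $\Kn(\Delta X,N)$ by definition, and the composite is the identity. The first map is bijective because $\Delta X$ is homotopically projective, and the last is bijective by (\ref{eq:yoneda}) and (F4). Hence
\[
\Phi\colon\Dn(M,N)\to\DB(\Phi M,\Phi N)
\]
is bijective whenever $M$ is the compression of a perfect complex. For arbitrary $M$, Lemma \ref{lem:cone} provides a triangle, which we continue one step to
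\[
\Delta X\to\Delta Y\to M\to\Delta\Sigma X\to\Delta\Sigma Y.
\]
Apply $\Dn(-,N)$ and $\DB(\Phi-,\Phi N)$, and use the Five Lemma.
\end{proof}

The following is needed only for the version of the hull that is closed under summands.

\begin{lemma}\label{lem:idem}
Idempotents split in $\Dn$.
\end{lemma}

\begin{proof}
Let $e$ be an idempotent endomorphism of $M$ in $\Dn$. By Lemma \ref{lem:cone} we may assume that $M$ is homotopically projective, so that $e$ is represented by a periodic chain map $f$. Since $M$ has finite length in $\Cn$, Fitting's Lemma gives $M=M_0\oplus M_1$ and $f=f_0\oplus f_1$ with $f_0$ nilpotent and $f_1$ invertible. In $\Dn$ both are idempotent, so they become $0$ and $1$, respectively. Thus $e$ is the projection onto $M_1$.
\end{proof}

By Lemma \ref{lem:ff}, the essential image of $\Phi$ is a triangulated subcategory of $\DB$. It contains the representable modules by (\ref{eq:yoneda}), and each of its objects is a cone of a morphism between representable modules by Lemma \ref{lem:cone}. So it equals $\Hull$. Being equivalent to $\Dn$, it is closed under summands by Lemma \ref{lem:idem}. Finally, (\ref{eq:yoneda}) identifies $\Phi\Delta$ with the canonical embedding. This proves the theorem.

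\begin{theorem}\label{thm:hull}
The functor $\Phi$ is a triangle equivalence $\Dn(\modules\Lambda)\to\Hull$, and the composite
\[
\Db(\modules\Lambda)/\Sigma^n\xrightarrow{\ \Delta\ }\Dn(\modules\Lambda)\xrightarrow{\ \Phi\ }\Hull
\]
is naturally isomorphic to the embedding of the orbit category into its triangulated hull. Moreover, $\Hull$ is closed under direct summands in $\DB$. \qed
\end{theorem}

\begin{remark}
The proof also shows that the hull is reached in one step: each of its objects is the cone of a morphism in the orbit category.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Periodic complexes of projectives}
Let $\Kn(\proj\Lambda)$ be the full subcategory of $\Kn$ given by the complexes with projective terms. We recover the description of $\Dn$ found in \cite{Gorsky,Saito,Stai}.

\begin{proposition}\label{prop:proj}
The quotient functor restricts to a triangle equivalence from $\Kn(\proj\Lambda)$ to $\Dn(\modules\Lambda)$.
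\end{proposition}

\begin{proof}
The cones in Lemma \ref{lem:cone} have projective terms, which gives density. It remains to see that each $P\in\Kn(\proj\Lambda)$ is homotopically projective. The same lemma gives a homotopically projective $C\in\Kn(\proj\Lambda)$ isomorphic to $P$ in $\Dn$, and hence a periodic quasi-isomorphism $C\to P$. Its cone $E$ is an acyclic complex of projectives. Each module of cycles $Z^i$ of $E$ is a syzygy of arbitrarily high order, so it is projective. Splitting the surjections $E^i\to Z^{i+1}$ for $0\le i<n$ and repeating periodically gives a periodic contraction of $E$. Thus $P\cong C$ in $\Kn$.
\end{proof}

\subsection{Non-gradable objects}
As in \cite{Stai}, we obtain an object outside the essential image of $\Delta$ from an unbounded complex of indecomposable projectives. Choosing a shortest cycle takes the place of the algorithm used there.

\begin{theorem}\label{thm:cycle}
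If the ordinary quiver of $\Lambda$ has an oriented cycle, then the embedding of $\Db(\modules\Lambda)/\Sigma^n$ into its triangulated hull is not dense.
\end{theorem}

\begin{proof}
The hypothesis gives a cycle $P_0\to P_1\to\dots\to P_l=P_0$ of non-zero radical maps between indecomposable projectives. Choose such a cycle with $l\ge1$ minimal. If $l\ge2$, then cyclically consecutive maps compose to zero, since otherwise there would be a shorter cycle. If $l=1$, then the single map is nilpotent, and we replace it by its last non-zero power. In both cases, repeating the cycle gives a complex $Y$ of period $l$ whose terms are indecomposable projectives and whose differentials are non-zero radical maps.

Let $M^i$ be the sum of the $Y^a$ over the classes $a\in\Z/nl\Z$ with $a\equiv i$ modulo $n$. With the differential induced by $Y$, this is an object of $\Kn(\proj\Lambda)$, and as an ordinary complex $M\cong\bigoplus_{j=0}^{l-1}T^jY$. By Theorem \ref{thm:hull}, it suffices to rule out an isomorphism $M\cong\Delta X$ in $\Dn$ with $X$ perfect.

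By Proposition \ref{prop:proj}, such an isomorphism comes from a homotopy equivalence. From here on we work with ordinary complexes. As $M$ is non-zero with radical differential, it is not contractible. So $X$ has an indecomposable direct summand $X'$ which is not contractible. In the homotopy category, $X'$ has a local endomorphism ring and is a retract of $\Delta X\cong\bigoplus_jT^jY$. Hence, for some $j$, there are chain maps
\[
X'\xrightarrow{\ s\ }T^jY\xrightarrow{\ p\ }X'
\]
with $ps$ a homotopy equivalence.

The chain endomorphism $g=sp$ of $T^jY$ vanishes in all but finitely many degrees, and each of its components $g_i$ is either invertible or nilpotent. If some $g_i$ were invertible, then for the largest such $i$ and for large $r$ we would have $d^ig_i^r=g_{i+1}^rd^i=0$, contrary to $d^i\neq0$. So $sp$ is nilpotent, and therefore so is $ps$. This is impossible for a homotopy equivalence of a non-contractible complex.
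\end{proof}

\end{document}
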